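\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\setof}[2]{\left\{\,{#1}\,:\,{#2}\,\right\}}
\newcommand{\proper}[1]{\overline{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[Sphericity of the Higher Bruhat Orders]
{A Direct Proof of the Sphericity of the Higher Bruhat Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note contains a short proof of \textsc{Rambau}'s theorem that the
proper part of the higher Bruhat order $\B(n,k)$ is homotopy equivalent
to an $(n-k-2)$-sphere, for single step inclusion as well as for
inclusion. We map the poset to a Boolean lattice and contract all fibers
by one formula. Nothing about higher Bruhat orders is assumed beyond
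their definition by consistent sets.
\end{abstract}

\maketitle

\section{Introduction}

A poset can be recognized as a homotopy sphere by mapping it, with
contractible fibers, to the proper part of a Boolean lattice. In this
note we do so for the higher Bruhat orders of
\textsc{Manin} \& \textsc{Schechtman}~\cite{MS}. Their sphericity is due
to \textsc{Ziegler}~\cite{Ziegler} for the \emph{inclusion order} and to
\textsc{Rambau}~\cite{Rambau} for the \emph{single step inclusion
order}. Later, \textsc{McConville}~\cite{McConville} and
\textsc{Poliakova}~\cite{Poliakova} determined the homotopy types of all
intervals for $k=2$ and for $n-k=3$, respectively. For single step
inclusion with arbitrary $n$ and~$k$, the only earlier proof we know is
that of~\cite{Rambau}.

That proof is an induction on $n-k$ with two main ingredients. One is the
Suspension Lemma, obtained from a carrier argument and a comparison with
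a product poset. The other, needed to check its hypotheses, is the
theorem from~\cite{Ziegler} that every consistent set comes from an
admissible permutation. Our proof quotes neither. The Suspension Lemma
and the induction give way to the single line~\eqref{eq:zigzag}, and the
theorem on admissible permutations gives way to the explicit
weight~\eqref{eq:weight}.

Several ideas are borrowed. The inequalities in Lemma~\ref{lem:deletion}
and the argument that a non-empty consistent set contains an interval
occur in~\cite{Rambau}; both are proved in full below. The weight can be
viewed as a closed form of the deletion and contraction recursion behind
the acyclicity lemma of \textsc{Felsner} \& \textsc{Weil}~\cite{FW}.
The comparison with a Boolean lattice on the atoms goes back to
\textsc{Bj\"orner}~\cite{Bjoerner84} for the weak order; see
\cite{Ziegler} for the inclusion order, and
\textsc{Hersh} \& \textsc{Lenart}~\cite{HL} for a version for crystal
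posets that uses the Fiber Lemma.

Sections~\ref{sec:lemma} and~\ref{sec:sphere} contain the whole proof.
Since the Suspension Lemma has other uses, we append an independent short
proof of it in Section~\ref{sec:suspension}.

\section{The Deletion Lemma}\label{sec:lemma}

We begin with the definitions. Let $n>k\ge 0$, and abbreviate
$I\cup\{x\}$ to $I+x$ and $I\setminus\{x\}$ to $I-x$. The \emph{packet}
of a $(k+2)$-set $P\subseteq[n]$ consists of the sets $P-x$ with
$x\in P$. Its lexicographic order is the order of decreasing~$x$.
A set $U\subseteq\binom{[n]}{k+1}$ is \emph{consistent} if, for every
such~$P$,
\[
  X_P(U):=\setof{x\in P}{P-x\in U}
\]
is an initial or a final segment of~$P$, possibly empty or all of~$P$.
We write $U\le U'$ if one can pass from $U$ to $U'$ through consistent
sets by adding one member at a time. The consistent sets form the poset
$\B(n,k)$ under $\le$ and the poset $\B_\subseteq(n,k)$
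under~$\subseteq$. Complementation in $\binom{[n]}{k+1}$ preserves
consistency and reverses both orders.

For $0\le t\le n$ put
\[
  U_t:=\setof{I\in U}{\max I\le t}
  \quad\text{and}\quad
  A_t:=\setof{I\in\tbinom{[n]}{k+1}}{\max I=t}.
\]

\begin{Lemma}\label{lem:deletion}
If $U$ is consistent and $t\in[n]$, then $U_t$ and $U_t\cup A_t$ are
consistent, and
\[
  U_{t-1}\le U_t\le U_t\cup A_t .
\]
\end{Lemma}

\begin{proof}
If $P\not\subseteq[t]$, then a family of subsets of $[t]$ meets the
packet of $P$ at most in $P-\max P$. For such families, consistency over
$[t]$ and over $[n]$ are therefore the same. Hence all $U_t$ are
consistent, and we may assume $t=n$. It suffices to prove
$U_{n-1}\le U$: applying this to the complement of $U$ and complementing
again shows that $U\cup A_n$ is consistent and that $U\le U\cup A_n$.

For a $(k+1)$-set $I$ let $\sigma(I)=1$ if $I\in U$ and $\sigma(I)=-1$
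otherwise. On $k$-sets let $\sigma$ be zero. Give each $I\in A_n$ the
weight
\begin{equation}\label{eq:weight}
  w(I):=\sum_{y=1}^{n-1}3^y\,\sigma(I-n+y),
\end{equation}
and delete the members of $U\cap A_n$ from $U$ in order of increasing
weight, breaking ties arbitrarily. We show that all intermediate sets are
consistent.

Only the packets of sets $P=L+n$ with $L\in\binom{[n-1]}{k+1}$ are
affected. Let $\epsilon=\sigma(L)$. For $a<b$ in $L$ we have
\[
  \epsilon w(P-b)-\epsilon w(P-a)=\sum_{y=1}^{n-1}3^y d_y,
\]
where $d_y=\epsilon\sigma(L-b+y)-\epsilon\sigma(L-a+y)$.
Here $d_b=1$, and $d_y\ge-2$ for $y<b$. For $y>b$ we have $d_y\ge0$.
Indeed, if $y\in L$, both terms vanish. If $y\notin L$, then $d_y<0$
would mean that removing $a<b<y$, respectively, from $L+y$ gives the
signs $\epsilon,-\epsilon,\epsilon$, which consistency forbids. So the
sum is at least $3^b-2\sum_{y=1}^{b-1}3^y>0$. Thus $\epsilon w(P-x)$ is
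strictly increasing in $x\in L$.

If $\epsilon=1$, then $X_P(U)$ contains $n$, so it is a final segment,
and its elements other than $n$ disappear from the smallest upwards.
If $\epsilon=-1$, then $X_P(U)$ avoids $n$, so it is an initial segment,
and its elements disappear from the largest downwards. In both cases it
remains a segment of the same kind.
\end{proof}

In particular, $\emptyset=U_0\le U_t\le U_n=U$ for all~$t$. So
$\emptyset$ is the least element in both orders, and by complementation
$\binom{[n]}{k+1}$ is the greatest.

\section{An Application to the Homotopy Type}\label{sec:sphere}

Topological statements about a poset refer to its order complex. The
\emph{proper part} $\proper{P}$ of a bounded poset $P$ is
$P\setminus\{\hat0,\hat1\}$. We use two standard facts about
order-preserving maps $f,g\colon P\to Q$; see
\textsc{Quillen}~\cite[1.3 and 1.6]{Quillen} or
\cite[Theorems~10.11 and~10.5]{Bjoerner95}.
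\begin{itemize}
\item \emph{Order homotopy.} If $f(p)\le g(p)$ for all $p\in P$, then $f$
  and $g$ are homotopic.
\item \emph{Fiber Lemma.} If $\setof{p\in P}{f(p)\le q}$ is contractible
  for all $q\in Q$, then $f$ is a homotopy equivalence.
\end{itemize}

Let $T=\{k+1,\dots,n\}$. We record which \emph{intervals}
$\{s-k,\dots,s\}$ belong to a consistent set $U$ by putting
\[
  \varphi(U):=\setof{s\in T}{\{s-k,\dots,s\}\in U}.
\]
For either order, $\varphi$ is an order-preserving map to the Boolean
lattice~$2^T$.

\begin{Theorem}\label{thm:main}
The map $\varphi$ restricts to a homotopy equivalence from the proper
part of $\B(n,k)$, and also from that of $\B_\subseteq(n,k)$, to the
proper part of~$2^T$. Hence both are homotopy equivalent to the sphere
$S^{n-k-2}$.
\end{Theorem}

\begin{proof}
The argument applies verbatim to both orders.

Let $U\ne\emptyset$ be consistent, and choose $I\in U$ with
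$\max I-\min I$ minimal. Suppose that $\min I<y<\max I$ for some
$y\notin I$. Then consistency at $P=I+y$ puts $P-\min P$ or $P-\max P$
into~$U$, against the choice of~$I$. So $I$ is an interval, and
$\varphi(U)\ne\emptyset$. By complementation, $\varphi(U)\ne T$ unless
$U=\binom{[n]}{k+1}$. Thus $\varphi$ maps proper part to proper part.

Now let $\emptyset\ne S\subsetneq T$. We have to contract the fiber
\[
  F=\setof{U\text{ consistent}}{\emptyset\ne\varphi(U)\subseteq S}.
\]
Let $t=\max S$. The maps $U\mapsto U_t$ and $U\mapsto U_t\cup A_t$ on
consistent sets preserve both orders, because they preserve inclusions
and turn a single step into a single step or an equality. For $U\in F$
we have
\begin{equation}\label{eq:zigzag}
  U\;\ge\;U_t\;\le\;U_t\cup A_t\;\ge\;A_t .
\end{equation}
The first two relations come from Lemma~\ref{lem:deletion}, and the third
is the image of $U\ge\emptyset$ under the second map. The values of
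$\varphi$ on these four sets are
\[
  \varphi(U),\qquad\varphi(U),\qquad\varphi(U)\cup\{t\},\qquad\{t\},
\]
so all four lie in~$F$; in particular $A_t\in F$. By order homotopy, the
identity of $F$ is homotopic to the constant map with value~$A_t$. Hence
$F$ is contractible, and the Fiber Lemma applies.

Finally, the order complex of $\proper{2^T}$ is the barycentric
subdivision of the boundary of a simplex with $n-k$ vertices, which is
an $(n-k-2)$-sphere. (For $n=k+1$ all the proper parts are empty, that
is, equal to $S^{-1}$.)
\end{proof}

\section{A Remark on the Suspension Lemma}\label{sec:suspension}

Contractions like~\eqref{eq:zigzag} also prove the Suspension Lemma
itself, without carriers or products. Besides order homotopy we need
only the standard fact that a union of two contractible subcomplexes is
homotopy equivalent to the suspension of their
intersection~\cite[Lemma~10.4]{Bjoerner95}.

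\begin{Lemma}[\textsc{Rambau}~\cite{Rambau}]
Let $f\colon P\to Q$ and $i,j\colon Q\to P$ be order-preserving maps of
bounded posets, where $\hat0_Q\ne\hat1_Q$, such that
\[
  f\circ i=f\circ j=\id_Q
  \quad\text{and}\quad
  i\circ f\le\id_P\le j\circ f .
\]
Suppose that some order ideal $G$ of $P$ contains $i(Q)$ and
$f^{-1}(\hat1_Q)\setminus\{\hat1_P\}$, and is disjoint from $j(Q)$ and
$f^{-1}(\hat0_Q)\setminus\{\hat0_P\}$. Then $\proper{P}$ has the homotopy
type of the suspension of~$\proper{Q}$.
\end{Lemma}

\begin{proof}
Being surjective, $f$ preserves $\hat0$ and~$\hat1$. Since
$\emptyset\ne G\ne P$, we have $\hat0_P\in G$ and $\hat1_P\notin G$. Put
\[
  C=\setof{p\in\proper{P}}{f(p)\ne\hat0_Q}
  \quad\text{and}\quad
  D=\setof{p\in\proper{P}}{f(p)\ne\hat1_Q}.
\]
A chain of $\proper{P}$ lying in neither set would contain elements
$p<p'$ with $f(p)=\hat0_Q$ and $f(p')=\hat1_Q$. Then $p\notin G$ and
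$p'\in G$, which is impossible. So the order complexes of $C$ and $D$
cover that of~$\proper{P}$.

For $q\ne\hat0_Q$ we have $i(q)\in C$, because $f(i(q))=q$ and
$i(q)\in G$. Hence $p\ge i(f(p))\le i(\hat1_Q)$ contracts~$C$. Dually,
$p\le j(f(p))\ge j(\hat0_Q)$ contracts~$D$. Finally, $f$ and $i$ restrict
to maps between $C\cap D=f^{-1}(\proper{Q})$ and~$\proper{Q}$. These are
homotopy inverse, since $f\circ i=\id$ and $i\circ f\le\id$.
\end{proof}

\end{document}
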